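\documentclass[11pt]{article}

\usepackage[skip=0.4\baselineskip]{parskip}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{ques}[equation]{Question}
\newtheorem{prob}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{ai}{AI Declaration}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Anti-Sidorenko Inequalities for Rainbow Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph $H$ is \emph{$r$-anti-common} if the number of rainbow copies of $H$ in an $r$-edge-coloured complete graph is asymptotically maximised by the uniformly random colouring. It is known that only forests can have this property. We prove that every forest with $m$ edges is $r$-anti-common for all $r\geq m^{14}$, which characterises the graphs that are $r$-anti-common for all large $r$. We also settle a conjecture of De Silva, Si, Tait, Tun\c{c}bilek, Yang and Young that the path with $m$ edges is $m$-anti-common: it is true for $m\leq3$ and false for every $m\geq4$. For long paths, the conjectured bound fails by an exponential factor, and the random colouring remains suboptimal with up to $6m/5$ colours.
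\end{abstract}

\section{Introduction}

Many questions in extremal combinatorics ask whether a random object contains the fewest, or the most, copies of a given pattern. Sidorenko's conjecture~\cite{Sid} and the study of common graphs~\cite{JST} concern the first possibility. Inequalities expressing the second possibility are often called \emph{anti-Sidorenko} inequalities. They have been studied for tournaments~\cite{FHMZ,HMNTW,CCN,CL} and, very recently, for orientations of arbitrary host graphs by Bitonti, Hogan, Noel and Tsarev~\cite{BHNT}.

This paper is about the corresponding problem when the edges of the host receive colours instead of directions. A copy of a graph $H$ in an edge-coloured complete graph is \emph{rainbow} if no two of its edges have the same colour. If $H$ has $m$ edges and each edge of the host independently receives one of $r$ colours uniformly at random, then a given copy of $H$ is rainbow with probability
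\[b(r,m):=\frac{r(r-1)\cdots(r-m+1)}{r^m}.\]
The following terminology is due to De Silva, Si, Tait, Tun\c{c}bilek, Yang and Young~\cite{DSTTYY}; the name \emph{$r$-rainbow common} is also in use.

\begin{defn}
Let $r\geq e(H)$. The graph $H$ is \emph{$r$-anti-common} if, in every colouring of the edges of $K_n$ with $r$ colours, the proportion of copies of $H$ that are rainbow is at most $b(r,e(H))+o(1)$ as $n\to\infty$.
\end{defn}

The problem of maximising the number of rainbow copies goes back to Erd\H{o}s and Hajnal~\cite{EH}. The triangle is not $3$-anti-common, and its maximum rainbow density was found by Balogh, Hu, Lidick\'y, Pfender, Volec and Young~\cite{BHLPVY}. Sun showed that any cycle is an obstruction.

\begin{thm}[Sun~\cite{Sun}]
\label{th:Sun}
If $H$ contains a cycle and $r\geq e(H)$, then $H$ is not $r$-anti-common.
\end{thm}

This leaves the case of forests. De Silva et al.~\cite{DSTTYY} showed that disjoint unions of stars are anti-common, and we are not aware of any other positive result. They also proposed the following, where $P_m$ is the path with $m$ edges.

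\begin{conj}[De Silva et al.~\cite{DSTTYY}]
\label{conj:path}
For every $m\geq2$, the path $P_m$ is $m$-anti-common.
\end{conj}

Our main result, proved in Section~\ref{sec:forests}, says that cycles are the only obstruction once there are enough colours.

\begin{restatable}{thm}{forests}
\label{th:forests}
Every forest with $m\geq1$ edges is $r$-anti-common for all $r\geq m^{14}$.
\end{restatable}

Together with Theorem~\ref{th:Sun}, this gives a characterisation.

\begin{cor}
\label{cor:char}
A graph is $r$-anti-common for all sufficiently large $r$ if and only if it is a forest.
\end{cor}

The bound in Theorem~\ref{th:forests} is attained not only by the random colouring, but by every colouring in which each vertex sees all colours equally often. Thus an error term that merely tends to zero with $r$ would be of no use, and the proof must control every error in terms of the irregularity of the colouring. This also yields a stability statement; see Theorem~\ref{th:stronger}.

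Some lower bound on $r$ beyond $r\geq m$ is needed in Theorem~\ref{th:forests}. Our second result decides every case of Conjecture~\ref{conj:path}.

\begin{restatable}{thm}{paths}
\label{th:paths}
For $m\geq1$, the path $P_m$ is $m$-anti-common if and only if $m\leq3$.
\end{restatable}

Theorems~\ref{th:forests} and~\ref{th:paths} show that a graph can fail to be $r$-anti-common and yet be $(r+1)$-anti-common. The monochromatic problem behaves differently, since a graph that is not $r$-common is not $(r+1)$-common either~\cite{JST}. For long paths, Conjecture~\ref{conj:path} fails in two stronger senses.

\begin{restatable}{thm}{longpaths}
\label{th:long}
The following hold for all sufficiently large $m$.
\begin{enumerate}[(a)]
\item For every $n>m$, there is a colouring of the edges of $K_n$ with $m$ colours in which the proportion of copies of $P_m$ that are rainbow is at least $\frac34(1.08)^{\lfloor m/10\rfloor}\,b(m,m)$.
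\item If $m\leq r\leq 6m/5$, then $P_m$ is not $r$-anti-common.
\end{enumerate}
\end{restatable}

The constructions for Theorems~\ref{th:paths} and~\ref{th:long} are given in Section~\ref{sec:not}. We do not determine the best possible bound on $r$ in Theorem~\ref{th:forests}; this and another open problem are discussed in Section~\ref{sec:open}.

\textbf{Related work:}
Two of our arguments have analogues in~\cite{BHNT}. In~\cite[Section~3.3]{BHNT}, an anti-Sidorenko inequality is proved by fixing the image of one vertex and applying AM-GM across all patterns on the edges at that vertex. The counterpart for colours is the classical inequality for symmetric means in Lemma~\ref{lem:star}; an inequality of this kind also underlies the result on stars in~\cite{DSTTYY}. The new difficulty is that being rainbow constrains distant edges as well as adjacent ones. Our counterexamples resemble those of~\cite[Section~4]{BHNT}, where paths are ruled out using blow-ups with suitably weighted parts. Splitting into cases according to the variance of the degrees, as we do for Theorem~\ref{th:stronger}, was used by Chen and Lin~\cite{CL} for oriented paths in tournaments.

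\textbf{Notation and terminology:}
We write $[r]:=\{1,\dots,r\}$ and let $e(H)$ be the number of edges of $H$. The standard inner product and norm on $\mathbb{R}^r$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The elementary symmetric polynomial of degree $s$ is $\sigma_s$, and $\one_R$ is the indicator of an event $R$.

\subsection*{Declarations}

\begin{ai}
This paper was written by an AI system, without computer calculations. The account of~\cite{BHLPVY,DSTTYY,EH,JST,Sun} is from memory. Of the results proved here, only Corollary~\ref{cor:char} depends on any of these papers.
\end{ai}

\section{Anti-Common Forests}
\label{sec:forests}

In this section we prove Theorem~\ref{th:forests} and the positive part of Theorem~\ref{th:paths}. We first restate the problem in probabilistic terms.

\subsection{Weighted colourings}

\begin{defn}
A \emph{weighted $r$-colouring} $W$ consists of a finite probability space $\Omega$ and symmetric functions $W_1,\dots,W_r:\Omega^2\to[0,1]$ whose sum is identically $1$.
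\end{defn}

Given $W$ and a graph $H$, choose independent random points $x_v\in\Omega$ for $v\in V(H)$. Given these points, assign to each edge $uv$ independently a colour $c(uv)$, which equals $i$ with probability $W_i(x_u,x_v)$. Let $\rho(H,W)$ be the probability that the colours of the edges of $H$ are distinct. All probabilities and expectations below refer to this experiment. The next lemma is standard.

\begin{lem}
\label{lem:weighted}
A graph $H$ is $r$-anti-common if and only if $\rho(H,W)\leq b(r,e(H))$ for every weighted $r$-colouring $W$. Moreover, for every $W$ and $n\geq|V(H)|$, there is an $r$-colouring of $K_n$ in which the proportion of copies of $H$ that are rainbow is at least $\rho(H,W)$.
\end{lem}

\begin{proof}
If we run the experiment on $K_n$, then each copy of $H$ is rainbow with probability $\rho(H,W)$. This gives the last assertion and the forward implication. Conversely, an $r$-colouring of $K_n$ defines a weighted colouring $W$ on $V(K_n)$ with the uniform measure: let $W_i$ be the indicator of colour $i$ off the diagonal and $1/r$ on it. The points $x_v$ are distinct with probability $1-o(1)$, so the proportion of copies that are rainbow is $\rho(H,W)+o(1)$.
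\end{proof}

For the rest of this section, fix a weighted $r$-colouring $W$. For $x\in\Omega$ and $i\in[r]$, define
\[d_i(x):=\E_y\,W_i(x,y),\qquad a_i(x):=d_i(x)-\frac1r,\qquad a(x):=(a_1(x),\dots,a_r(x)).\]
Note that $\sum_ia_i(x)=0$. We measure the irregularity of $W$ by
\[\alpha(x):=\|a(x)\|\qquad\text{and}\qquad\Delta:=\E_x\,\alpha(x)^2.\]
In particular, $|a_i(x)|\leq\alpha(x)$ and $\E_x\,\alpha(x)\leq\sqrt\Delta$. Two adjacent edges receive the same colour with probability $\E_x\sum_id_i(x)^2$, and so
\begin{equation}
\label{eq:cherry}
\rho(P_2,W)=1-\frac1r-\Delta.
\end{equation}
Also, if $x$ and $y$ are independent, then
\begin{equation}
\label{eq:psd}
\E\langle a(x),a(y)\rangle=\|\E\,a(x)\|^2\geq0.
\end{equation}

By \eqref{eq:cherry}, two adjacent edges fall short of the random bound by exactly $\Delta$. We will add the other edges of the forest one at a time and show that they cannot make up this deficit.

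\subsection{Three estimates}

The first estimate concerns the edges at a single vertex. It is a well-known consequence of Newton's inequalities~\cite{HLP}, and we include a direct proof.

\begin{lem}
\label{lem:star}
Let $e_1,\dots,e_s$ be the edges of a star with centre $p$, and let $R$ be the event that their colours are distinct. Then
\[\E\left[\one_R\sum_{j=1}^sa_{c(e_j)}(x_p)\right]\geq0.\]
\end{lem}

\begin{proof}
We may assume that $s\geq1$. Condition on $x_p$ and write $d_i=d_i(x_p)$. The colours are now independent with distribution $(d_1,\dots,d_r)$. Let $\pi_i$ be the probability that $R$ holds and colour $i$ is used. For $i\neq\ell$,
\[\pi_i-\pi_\ell=s!\,(d_i-d_\ell)\,\sigma_{s-1}\big(d_h:h\notin\{i,\ell\}\big).\]
Hence the conditional expectation equals
\[\sum_{i=1}^r\left(d_i-\frac1r\right)\pi_i=\frac1r\sum_{i<\ell}(d_i-d_\ell)(\pi_i-\pi_\ell)\geq0.\qedhere\]
\end{proof}

The other two estimates show that certain terms involving two different vertices are much smaller than $\Delta$. We do not assume that $\alpha$ is uniformly small.

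\begin{lem}
\label{lem:errors}
Let $0<\eta\leq1/2$ and suppose that $\Delta\leq\eta^3$ and $1/r\leq\eta^3$. Let $p$ and $q$ be distinct vertices of a forest, and let $e$ and $f$ be edges of the forest. Then
\begin{enumerate}[(a)]
\item $\E\left|a_{c(e)}(x_p)\,a_{c(f)}(x_q)\right|\leq4\eta\Delta$, and
\item if $e\neq f$, then $\E\left[\one_{\{c(e)=c(f)\}}\,\alpha(x_p)\alpha(x_q)\right]\leq\eta\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $A:=|a_{c(e)}(x_p)|$ and $B:=|a_{c(f)}(x_q)|$. By considering whether the smaller of $A$ and $B$ exceeds $\eta$, we see that
\begin{equation}
\label{eq:split}
AB\leq A\min\{A,\eta\}+B\min\{B,\eta\}+\frac{A^2B^2}{\eta^2}.
\end{equation}
We have $A\leq\alpha(x_p)$ and $B\leq\alpha(x_q)$, and $x_p$ and $x_q$ are independent. So the last term has expectation at most $\Delta^2/\eta^2\leq\eta\Delta$.

Next consider the first term. If $p\in e$, then $c(e)$ equals $i$ with probability $d_i(x_p)$ given $x_p$. Since $d_i\leq1/r+|a_i|$,
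\[\E\left[A\min\{A,\eta\}\right]=\E_x\sum_{i=1}^rd_i(x)\,|a_i(x)|\min\{|a_i(x)|,\eta\}\leq\left(\frac1r+\eta\right)\Delta.\]
If $p\notin e$, then $c(e)$ is independent of $x_p$ and takes each value with probability at most $1/r+\sqrt\Delta\leq1/r+\eta$. Thus $\E A^2\leq(1/r+\eta)\Delta$, and the same bound holds. The second term of \eqref{eq:split} is symmetric to the first. Therefore $\E[AB]\leq(2/r+3\eta)\Delta\leq4\eta\Delta$.

For (b), we show that the expectation is at most $(1/r+\sqrt\Delta)\Delta$. This suffices because $\eta^3+\eta^{3/2}\leq\eta$.

Suppose first that some vertex $y\notin\{p,q\}$ lies in exactly one of $e$ and $f$, say $f=yz$. Condition on $c(e)$ and on all points other than $x_y$. Then $c(f)=c(e)$ with probability $d_{c(e)}(x_z)\leq1/r+\alpha(x_z)$. By independence, $\E[\alpha(x_p)\alpha(x_q)]\leq\Delta$. Also, $\E[\alpha(x_p)\alpha(x_q)\alpha(x_z)]$ equals $\Delta\cdot\E\alpha$ if $z\in\{p,q\}$ and $(\E\alpha)^3$ otherwise, so it is at most $\Delta^{3/2}$. The bound follows.

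If there is no such $y$, then the two edges are $pz$ and $qz$ for some vertex $z$. Conditioning on $x_p$, $x_z$ and $c(pz)$ gives
\[\E\left[\one_{\{c(e)=c(f)\}}\,\alpha(x_p)^2\right]\leq\E\left[\left(\frac1r+\alpha(x_z)\right)\alpha(x_p)^2\right]\leq\left(\frac1r+\sqrt\Delta\right)\Delta.\]
The same holds with $q$ in place of $p$, and we finish using $2\alpha(x_p)\alpha(x_q)\leq\alpha(x_p)^2+\alpha(x_q)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:forests}}

The next lemma extends Lemma~\ref{lem:star} from stars to all forests, at the price of an error proportional to $\eta\Delta$. It is the main step of the proof.

\begin{lem}
\label{lem:key}
Let $0<\eta\leq1/2$ and suppose that $\Delta\leq\eta^3$ and $1/r\leq\eta^3$. Let $F$ be a forest with $k\leq r$ edges, let $p\in V(F)$, and let $R$ be the event that the edges of $F$ have distinct colours. Then
\[\E\left[\one_R\sum_{e\in E(F)}a_{c(e)}(x_p)\right]\geq-\frac32k^3\eta\Delta.\]
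\end{lem}

\begin{proof}
Let $s\geq0$ be the degree of $p$. List the edges of $F$ as $e_1,\dots,e_k$ by a breadth-first search of each component in turn, starting from $p$. Then $e_1,\dots,e_s$ are the edges at $p$, and each later edge has an endpoint that belongs to no earlier edge. Write $c_h:=c(e_h)$, let $R_j$ be the event that $c_1,\dots,c_j$ are distinct, and define
\[Y_j:=\sum_{h=1}^ja_{c_h}(x_p)\qquad\text{and}\qquad u_j:=\E\left[\one_{R_j}Y_j\right].\]
Lemma~\ref{lem:star} gives $u_s\geq0$, and our goal is to bound $u_k$ from below.

Let $s\leq j<k$ and write $e_{j+1}=qy$, where $y$ belongs to none of $e_1,\dots,e_j$. Note that $p\notin\{q,y\}$. Put $Z_j:=\sum_{h=1}^ja_{c_h}(x_q)$. Condition on $c_1,\dots,c_j$ and on all points other than $x_y$. Then $c_{j+1}$ equals $i$ with probability $d_i(x_q)=1/r+a_i(x_q)$. So, on the event $R_j$, the conditional expectation of $\one_{R_{j+1}}Y_{j+1}$ is
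\begin{align*}
&\sum_{i\notin\{c_1,\dots,c_j\}}d_i(x_q)\big(Y_j+a_i(x_p)\big)\\
&\qquad=\left(1-\frac jr-Z_j\right)Y_j+\langle a(x_p),a(x_q)\rangle-\frac{Y_j}r-\sum_{h=1}^ja_{c_h}(x_p)a_{c_h}(x_q),
\end{align*}
where we used $\sum_ia_i(x_p)=0$. Taking expectations,
\begin{equation}
\label{eq:recursion}
\begin{split}
u_{j+1}=\left(1-\frac{j+1}r\right)u_j&+\E\left[\one_{R_j}\langle a(x_p),a(x_q)\rangle\right]\\
&-\E\left[\one_{R_j}\left(Y_jZ_j+\sum_{h=1}^ja_{c_h}(x_p)a_{c_h}(x_q)\right)\right].
\end{split}
\end{equation}
The last expectation expands into $j^2+j$ terms, each at most $4\eta\Delta$ in absolute value by Lemma~\ref{lem:errors}(a). For the other expectation, \eqref{eq:psd}, the Cauchy--Schwarz inequality, a union bound and Lemma~\ref{lem:errors}(b) give
\[\E\left[\one_{R_j}\langle a(x_p),a(x_q)\rangle\right]\geq-\E\left[(1-\one_{R_j})\,\alpha(x_p)\alpha(x_q)\right]\geq-\binom j2\eta\Delta.\]
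Substituting these bounds into \eqref{eq:recursion} yields
\[u_{j+1}\geq\left(1-\frac{j+1}r\right)u_j-\frac92j(j+1)\eta\Delta.\]
The coefficient of $u_j$ lies in $[0,1]$, and $\sum_{j=0}^{k-1}j(j+1)\leq k^3/3$. Since $u_s\geq0$, the lemma follows.
\end{proof}

We will deduce Theorem~\ref{th:forests} from the following stronger statement.

\begin{thm}
\label{th:stronger}
Let $F$ be a forest with $m$ edges, at least two of which are adjacent, and let $r\geq m^{14}$. Then every weighted $r$-colouring $W$ satisfies
\[\rho(F,W)\leq b(r,m)-\frac\Delta2.\]
Moreover, $\rho(F,W)=b(r,m)$ if and only if $\Delta=0$.
\end{thm}

\begin{proof}
Let $\eta:=m^{-4}$, so that $\eta\leq1/2$ and $m^2/r\leq\eta^3$. We have
\begin{equation}
\label{eq:birthday}
b(r,m)\geq1-\frac{m^2}{2r}\geq1-\frac{\eta^3}2\geq\frac78.
\end{equation}
If $\Delta>\eta^3$, then \eqref{eq:cherry} and \eqref{eq:birthday} give
\[\rho(F,W)\leq\rho(P_2,W)\leq1-\Delta\leq b(r,m)-\frac\Delta2.\]

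Now suppose that $\Delta\leq\eta^3$. Order the edges of $F$ as $f_1,\dots,f_m$ so that $f_1$ and $f_2$ are adjacent and each edge has an endpoint that belongs to no earlier edge. Let $F_k$ be the spanning subgraph with edges $f_1,\dots,f_k$, let $R^{(k)}$ be the event that these edges have distinct colours, and put $\rho_k:=\rho(F_k,W)$.

For $2\leq k<m$, write $f_{k+1}=py$ with $y$ isolated in $F_k$. Averaging over $x_y$ and $c(f_{k+1})$ first, we obtain
\begin{equation}
\label{eq:addLeaf}
\rho_{k+1}=\E\left[\one_{R^{(k)}}\left(1-\sum_{h=1}^kd_{c(f_h)}(x_p)\right)\right]=\left(1-\frac kr\right)\rho_k-\E\left[\one_{R^{(k)}}\sum_{h=1}^ka_{c(f_h)}(x_p)\right].
\end{equation}
By Lemma~\ref{lem:key} applied to $F_k$ and $p$, it follows that $\rho_{k+1}\leq(1-k/r)\rho_k+\frac32k^3\eta\Delta$. Iterating from the value of $\rho_2$ in \eqref{eq:cherry}, and using \eqref{eq:birthday},
\begin{align*}
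\rho_m&\leq\left(1-\frac1r-\Delta\right)\prod_{k=2}^{m-1}\left(1-\frac kr\right)+\frac32\eta\Delta\sum_{k=2}^{m-1}k^3\\
&\leq b(r,m)-\frac78\Delta+\frac38m^4\eta\Delta=b(r,m)-\frac\Delta2.
\end{align*}
Finally, if $\Delta=0$, then the last term of \eqref{eq:addLeaf} vanishes for every $k$, and so $\rho_m=b(r,m)$.
\end{proof}

\forests*

\begin{proof}
If two edges of the forest $F$ are adjacent, apply Theorem~\ref{th:stronger} and Lemma~\ref{lem:weighted}. Otherwise the colours of the edges are independent, and each equals $i$ with probability $\bar d_i:=\E_x\,d_i(x)$. By Maclaurin's inequality~\cite{HLP},
\[\rho(F,W)=m!\,\sigma_m(\bar d_1,\dots,\bar d_r)\leq m!\binom rm\left(\frac{\bar d_1+\dots+\bar d_r}r\right)^m=b(r,m),\]
and Lemma~\ref{lem:weighted} applies again.
\end{proof}

\subsection{The path with three edges}

For the smallest tree that is not a star, no extra colours are needed.

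\begin{prop}
\label{prop:three}
For $r\geq3$, every weighted $r$-colouring $W$ satisfies $\rho(P_3,W)\leq b(r,3)-(1-3/r)\Delta$. In particular, $P_3$ is $r$-anti-common for all $r\geq3$.
\end{prop}

\begin{proof}
Let $x$ and $y$ be the points assigned to the ends of the middle edge, and let $c$ be its colour. Given $x$, $y$ and $c$, the path is rainbow with probability
\begin{equation}
\label{eq:middle}
\begin{split}
&(1-d_c(x))(1-d_c(y))-\sum_{i\neq c}d_i(x)d_i(y)\\
&\qquad=b(r,3)-\left(1-\frac2r\right)\big(a_c(x)+a_c(y)\big)+2a_c(x)a_c(y)-\langle a(x),a(y)\rangle.
\end{split}
\end{equation}
We have $\E\,a_c(x)=\E\sum_id_i(x)a_i(x)=\Delta$, and likewise $\E\,a_c(y)=\Delta$.

Let $v\in\mathbb{R}^r$ be obtained from the $c$th standard basis vector by subtracting $1/r$ from each coordinate. Then $\|v\|^2=1-1/r$ and $a_c(z)=\langle a(z),v\rangle$ for all $z\in\Omega$. The matrix $M:=2vv^{\top}/\|v\|^2-I$ is orthogonal, so
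\[2a_c(x)a_c(y)-\left(1-\frac1r\right)\langle a(x),a(y)\rangle=\left(1-\frac1r\right)\langle a(x),Ma(y)\rangle\leq\left(1-\frac1r\right)\alpha(x)\alpha(y).\]
Taking the expectation of \eqref{eq:middle}, we conclude that
\[\rho(P_3,W)\leq b(r,3)-2\left(1-\frac2r\right)\Delta+\left(1-\frac1r\right)\Delta-\frac1r\E\langle a(x),a(y)\rangle.\]
The result now follows from \eqref{eq:psd} and Lemma~\ref{lem:weighted}.
\end{proof}

\section{Ruling Out Anti-Common Paths}
\label{sec:not}

Except when $m=4$, our constructions reserve a pair of colours for the edges that leave a small set of vertices. A path that passes through this set once then uses exactly two edges with reserved colours. For large $m$, this can be arranged to happen with probability about $1/e$. In the uniformly random $m$-colouring, a given pair of colours appears on exactly two edges with probability only about $2/e^2$.

\paths*

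\begin{proof}
We use Lemma~\ref{lem:weighted} throughout. The case $m=1$ is trivial, the case $m=2$ follows from \eqref{eq:cherry}, and the case $m=3$ is Proposition~\ref{prop:three}.

For $m=4$, let $\Omega$ consist of three equally likely points. Give the three pairs of distinct points the colours $1$, $2$ and $3$, and give every diagonal pair the colour $4$. A sequence of five points yields a rainbow path precisely when one step is stationary and the other three go once around the triangle. There are $4\cdot6$ such sequences, so
\[\rho(P_4,W)=\frac{24}{243}>\frac{24}{256}=b(4,4).\]

For $m\geq5$, let $\Omega=\{0,1\}$, where $1$ has probability $t:=1/m$. The pair $\{0,1\}$ receives a uniformly random colour from $\{1,2\}$, and each diagonal pair receives a uniformly random colour from $\{3,\dots,m\}$. Let $Q$ be the probability that exactly two edges of $P_m$ have ends assigned to different points. Then
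\[\rho(P_m,W)=Q\cdot\frac{b(m-2,m-2)}2,\qquad\text{while}\qquad b(m,m)=Q_0\cdot\frac{b(m-2,m-2)}2,\]
where $Q_0:=2(1-1/m)(1-2/m)^{m-2}$. It therefore suffices to prove that $Q>Q_0$.

For $1\leq i\leq m$, consider the binary sequences of length $m+1$ with $i$ ones and exactly two changes. Of these, $m-i$ begin with $0$ and $i-1$ begin with $1$. Hence
\[Q=(m-1)\sum_{i=1}^mt^i(1-t)^{m+1-i}.\]
When $m=5$, this gives $Q=5456/5^6>5400/5^6=Q_0$. When $m\geq6$, the first two terms alone give $Q\geq(m-1)t(1-t)^{m-1}=(1-1/m)^m$, so it is enough to check that
\[\left(1-\frac1m\right)^{m-1}>2\left(1-\frac2m\right)^{m-2}.\]
For $m=6$, we have $(5/6)^5>0.4>2(2/3)^4$. For $m=7$, we have $(6/7)^6>0.39>2(5/7)^5$. For $m\geq8$, the left side exceeds $1/e$, whereas the right side is decreasing in $m$ and is thus at most $2(3/4)^6<0.36<1/e$.
\end{proof}

We finish with two variations on this construction. The first uses many small sets, and the second adjusts the size of the set to the number of colours.

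\longpaths*

\begin{proof}
For (a), let $j:=\lfloor m/10\rfloor$ and $\Omega=\{0,1,\dots,j\}$, where each non-zero point has probability $1/m$. For $i\in[j]$, the pair $\{0,i\}$ receives a uniformly random colour from $\{2i-1,2i\}$. Every other pair, including the diagonal ones, receives one of the remaining $m-2j$ colours uniformly at random.

Consider the assignments in which each non-zero point is used exactly once, and the $j$ vertices receiving these points are internal and pairwise non-adjacent. There are $j!\binom{m-j}j\geq(4m/5)^j$ such assignments. Each has probability
\[m^{-j}\left(1-\frac jm\right)^{m+1-j}\geq\frac9{10}m^{-j}e^{-j},\]
and each produces a rainbow path with probability $2^{-j}\,b(m-2j,m-2j)$. Furthermore,
\[\frac{b(m-2j,m-2j)}{b(m,m)}=\prod_{k=m-2j}^{m-1}\left(1+\frac1k\right)^k\geq\prod_{k=m-2j}^{m-1}e^{1-1/(2k)}\geq e^{2j-1/8}.\]
Multiplying these estimates, we get
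\[\frac{\rho(P_m,W)}{b(m,m)}\geq\frac9{10}e^{-1/8}\left(\frac{2e}5\right)^j\geq\frac34(1.08)^j,\]
and (a) follows from Lemma~\ref{lem:weighted}.

For (b), put $\theta:=1-m/r\in[0,1/6]$ and $\beta:=1-2\theta^2$. Let $\Omega=\{0,1\}$, where $1$ has probability $t:=\beta/m$. The pair $\{0,1\}$ receives a uniformly random colour from $\{1,2\}$, and each diagonal pair receives a uniformly random colour from $\{3,\dots,r\}$. We count only the assignments in which the point $1$ is unused, or is used exactly once at an internal vertex. This gives
\[\rho(P_m,W)\geq(1-t)^{m+1}\,b(r-2,m)+(m-1)t(1-t)^m\,\frac{b(r-2,m-2)}2.\]
As $m\to\infty$, uniformly over $m\leq r\leq6m/5$, we have
\begin{align*}
\frac{b(r-2,m-2)}{b(r,m)}&=\frac r{r-1}\left(\frac r{r-2}\right)^{m-2}=e^{2-2\theta}+o(1),\\
\frac{b(r-2,m)}{b(r-2,m-2)}&=\frac{(r-m)(r-m-1)}{(r-2)^2}=\theta^2+o(1).
\end{align*}
Therefore
\[\frac{\rho(P_m,W)}{b(r,m)}\geq e^{2-2\theta-\beta}\left(\theta^2+\frac\beta2\right)-o(1)=\frac12e^{1-2\theta+2\theta^2}-o(1)\geq\frac12e^{13/18}-o(1).\]
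Since $13/18>\ln2$, this exceeds $1$ for large $m$, and Lemma~\ref{lem:weighted} completes the proof.
\end{proof}

\section{Open Problems}
\label{sec:open}

Let $r_0(m)$ be the least integer $r_0\geq m$ such that every forest with $m$ edges is $r$-anti-common for all $r\geq r_0$. Theorems~\ref{th:forests} and~\ref{th:long} show that $6m/5<r_0(m)\leq m^{14}$ for large $m$. The upper bound uses the deficit from only one pair of adjacent edges and ignores all cancellation among the error terms, so we expect the lower bound to be closer to the truth.

\begin{ques}
Is $r_0(m)=O(m)$?
\end{ques}

At the other extreme, one can ask which trees need no extra colours at all. Stars and $P_3$ have this property, and longer paths do not.

\begin{prob}
Characterise the trees $T$ that are $r$-anti-common for every $r\geq e(T)$.
\end{prob}

\end{document}
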